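\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spec}{\operatorname{spec}}

\title[Internal modes for 3D cubic--quintic equations]{On counting the internal modes of the 3D cubic--quintic ground state by comparison arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_\omega$ be the ground state of
\[
-\Delta Q_\omega+\omega Q_\omega-Q_\omega^3+Q_\omega^5=0\quad\text{in }\R^3 .
\]
Chen and Yang recently described the whole discrete spectrum of the Hessian $L_+$ at $Q_\omega$ as $\omega\uparrow 3/16$. They also showed that the linearized Schr\"odinger flow has internal modes exactly in an interval of angular momenta of length comparable to $(3/16-\omega)^{-1}$. We give a short, self-contained proof of both theorems, with the same error terms. Two polynomials in $Q_\omega$ show that each sector of $L_+$ has at most one bound state, a single barrier locates all the eigenvalues, and the intermediate value theorem produces the modes of the matrix operator. No approximate profile or scattering theory is needed.
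\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A perturbed solitary wave can store energy in internal modes, the localized oscillations whose frequencies lie below the continuous spectrum. Since the work of Soffer and Weinstein \cite{SW}, such oscillations are expected to decay slowly through nonlinear coupling to radiation. To study this for a given soliton, one must first know how many modes it has and where they lie.

We consider the cubic--quintic Schr\"odinger equation
\begin{equation}\label{eq:NLS}
i\partial_tu=-\Delta u-|u|^2u+|u|^4u,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
It has solitary waves $e^{i\omega t}Q_\omega(x)$, where
\begin{equation}\label{eq:Q}
-\Delta Q_\omega+\omega Q_\omega-Q_\omega^3+Q_\omega^5=0 .
\end{equation}
For $0<\omega<\frac3{16}$, equation \eqref{eq:Q} has, up to translations, exactly one positive solution tending to zero at infinity. It is smooth, radial and strictly decreasing, and $Q_\omega$ and $Q_\omega'$ decay exponentially; see \cite{BL}, \cite[Section~2]{KOPV} and \cite[Theorem~2]{LRN}. These qualitative facts, for each fixed $\omega$, are all that we quote about $Q_\omega$.

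The real and imaginary parts of a perturbation evolve, to first order, under
\[
\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
\begin{aligned}
L_+&=-\Delta+\omega-3Q_\omega^2+5Q_\omega^4,\\
L_-&=-\Delta+\omega-Q_\omega^2+Q_\omega^4 .
\end{aligned}
\]
An \emph{internal mode} of $\mathcal L$ is an eigenvalue $\pm i\nu$ with $0<\nu<\omega$. We write $\mathcal L^{(\ell)}$ for the restriction of $\mathcal L$ to angular momentum $\ell$. The operator $L_+$ also governs small perturbations of $Q_\omega$ as a static solution of the real Klein--Gordon equation $\partial_{tt}u-\Delta u+\omega u-u^3+u^5=0$.

Throughout, $\epsilon=\frac3{16}-\omega>0$ is sufficiently small, and implicit constants are independent of $\epsilon$ and $\ell$. In this regime $Q_\omega$ resembles a droplet of radius $R\sim\epsilon^{-1}$ with a thin wall. Its mass was estimated by Killip, Oh, Pocovnicu and Vi\c san \cite{KOPV}. Lewin and Rota Nodari \cite{LRN} found the leading term of $R$ and proved that the wall converges to a kink. The law $(\ell^2+\ell-2)/R^2$ for the surface modes of such a droplet is familiar in nucleation theory \cite{Langer,MR}; see also \cite{IM}. Chen and Yang \cite{CY} proved the following two theorems, which reach all the way to the continuous spectrum.

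\begin{thm}\label{thm:scalar}
The spectrum of $L_+$ below $\omega$ consists of eigenvalues
\[
\lambda_0<\lambda_1=0<\lambda_2<\dots<\lambda_{\ell_\epsilon}<\omega,
\qquad \ell_\epsilon=\frac3{16}\epsilon^{-1}+\cO(1).
\]
The eigenvalue $\lambda_\ell$ has multiplicity $2\ell+1$, and
\begin{align*}
\lambda_\ell-\lambda_{\ell-1}&=\frac{32}3\ell\epsilon^2+\cO(\ell\epsilon^3),&&1\le\ell\le\ell_\epsilon,\\
\lambda_\ell&=\frac{16}3(\ell^2+\ell-2)\epsilon^2+\cO\bigl((\ell+1)^2\epsilon^3\bigr),&&0\le\ell\le\ell_\epsilon .
\end{align*}
\end{thm}

\begin{thm}\label{thm:matrix}
There are constants $0<c<C$, independent of $\epsilon$, and an integer $\widetilde\ell_0\in[c\epsilon^{-1},C\epsilon^{-1}]$ such that $\mathcal L^{(\ell)}$ has an internal mode if and only if $0\le\ell\le\widetilde\ell_0$.
\end{thm}

The proof in \cite{CY}, the only one we know, first approximates $Q_\omega$ in $C^1$ by explicit homoclinic and heteroclinic profiles. It then factorizes the operator at the limiting kink, excludes a threshold resonance, and carries the eigenvalue count back to $L_+$ by Jost function estimates and Rouch\'e's theorem. A further cutoff argument bounds $\ell_\epsilon$. The matrix problem is reduced to $L_-^{1/2}L_+L_-^{1/2}$, with a constraint in the radial sector. We replace these steps by three observations.

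First, $L_+-\omega$ has the positive supersolution $|Q_\omega^2-\frac43\omega|$ outside the sphere $\{Q_\omega^2=\frac43\omega\}$, and the positive supersolution $(Q_\omega^2-\frac43\omega)(1-Q_\omega^2)$ inside it. Hence no sector has two bound states. Second, the barrier $r|r^2-R^2|^{-3}$ confines every bound state to the wall, however close its eigenvalue is to $\omega$. Applied to the translation mode, the same barrier gives the localization needed to compute $R$. Third, internal modes of $\mathcal L$ are zeros of the min--max levels of a self-adjoint pencil, so it suffices to see these levels change sign.

We keep several ideas from \cite{CY}: finding $R$ from the radial energy identity, using $rQ_\omega'$ as a trial function, bounding the gaps by moments of $r^{-2}$, and testing the matrix problem on the plateau while excluding large $\ell$ by the centrifugal term. Everything we use from there is proved again. The general devices are classical. The first-order quantity $z$ in Section~\ref{sec:R} comes from Bogomolny's factorization \cite{Bog}. Counting eigenvalues by one Dirichlet condition and a ground-state substitution on each side is a form of Sturm's theory; for a recent use see \cite[Appendix~A]{CHS}. For eigenvalue curves of self-adjoint pencils see \cite{KM}. We use Weyl's theorem, the min--max principle and the simplicity of ground states as in \cite[Chapter~XIII]{RS}.

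Section~\ref{sec:Q} contains the estimates on $Q_\omega$ and the barrier. Theorem~\ref{thm:scalar} is proved in Section~\ref{sec:scalar}, and Theorem~\ref{thm:matrix} in Section~\ref{sec:matrix}.

\section{Asymptotics of \texorpdfstring{$Q_\omega$}{Q}}\label{sec:Q}

We regard $Q=Q_\omega$ as a function of $r=|x|$ and set
\[
p=-Q'\ge0,\qquad V=5Q^4-3Q^2,\qquad w(q)=\frac{q}{\sqrt3}\Bigl(\frac34-q^2\Bigr).
\]
Norms and integrals without subscripts are those of $L^2(0,\infty;dr)$. The potential in \eqref{eq:Q} is
\[
F(q)=\frac\omega2q^2-\frac14q^4+\frac16q^6=\frac12w(q)^2-\frac\epsilon2q^2,
\]
and the equation reads
\begin{equation}\label{eq:p}
p'+\frac2rp=-F'(Q)=-w(Q)w'(Q)+\epsilon Q .
\end{equation}
The energy $E=\frac12p^2-F(Q)$ satisfies $E'=-2p^2/r$ and vanishes at infinity. Therefore
\begin{equation}\label{eq:E}
0<E(r)\le E(0)=\int_0^\infty\frac{2p^2}r\,dr=\frac\epsilon2Q(0)^2-\frac12w(Q(0))^2 .
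\end{equation}
Positivity of the right side means that $|Q(0)^2-\frac34|<\sqrt{3\epsilon}$. In particular $Q<1$ and $E\le\epsilon/2$, so
\begin{equation}\label{eq:slope}
|p^2-w(Q)^2|=|2E-\epsilon Q^2|\le\epsilon,\qquad\text{and hence}\qquad p\lesssim1 .
\end{equation}
Differentiating \eqref{eq:p}, and using $F''(Q)=\omega+V$, we also get
\begin{equation}\label{eq:translation}
-(rp)''+\Bigl(\omega+V+\frac2{r^2}\Bigr)rp=0,\qquad rp\in H_0^1(0,\infty).
\end{equation}

\subsection{The plateau, the wall and the tail}

Define $R_1<R$ by $Q(R_1)^2=\frac23$ and $Q(R)^2=\frac38$. On the plateau $[0,R_1]$ we have $V\ge\frac29$.

\begin{lem}\label{lem:shape}
We have
\[
R-R_1\lesssim1,\qquad \frac1R\lesssim\epsilon,\qquad \sup_{r>0}\frac{p(r)}r\lesssim\frac1R,
\qquad Q(r)\le e^{-(r-R)/5}\quad\text{for }r\ge R .
\]
\end{lem}

\begin{proof}
On $[R_1,R]$ we have $p\gtrsim1$ by \eqref{eq:slope}, and $\int_{R_1}^Rp=\sqrt{2/3}-\sqrt{3/8}$. Thus $R-R_1\lesssim1$ and $\epsilon\ge E(0)\ge\frac2R\int_{R_1}^Rp^2\gtrsim\frac1R$.

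By \eqref{eq:translation}, $(r^4(p/r)')'=r^3(\omega+V)p\ge0$ on $(0,R_1]$. So $p/r$ is nondecreasing there, and $\sup p/r\le\|p\|_\infty/R_1\lesssim1/R$.

For $r\ge R$, the inequality $E>0$ gives $p^2\ge w(Q)^2-\epsilon Q^2\ge(\frac3{64}-\epsilon)Q^2\ge Q^2/25$. Integrating $Q'\le-Q/5$ gives the last bound.
\end{proof}

\subsection{A barrier for bound states}

\begin{lem}\label{lem:barrier}
Let $\mu\ge0$ and $\lambda<\omega$ satisfy $\lambda R^2\le2\mu$. Let $v\in H_0^1(0,\infty)$ be a real solution of
\[
-v''+\Bigl(\omega+V+\frac\mu{r^2}\Bigr)v=\lambda v,\qquad\|v\|=1 .
\]
Then, uniformly in $\mu$ and $\lambda$,
\begin{equation}\label{eq:barrier}
|v(r)|\lesssim\frac{r/R}{(1+|r-R|)^{3}},\qquad
\int_0^\infty\frac{v^2}{r^2}\,dr=\frac1{R^2}+\cO(R^{-3}).
\end{equation}
\end{lem}

\begin{proof}
Testing the equation with $v$ gives $\|v'\|^2\le3$, so $\|v\|_\infty\lesssim1$. Write the equation as $v''=Wv$, where $W=\omega-\lambda+V+\mu/r^2$. We claim that, for a large absolute constant $K$,
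\begin{equation}\label{eq:W}
W(r)\ge\frac{30}{(r-R)^2}\qquad\text{whenever }|r-R|\ge K .
\end{equation}
We take $K\ge R-R_1$, and then $\epsilon$ so small that $R\ge2K$. For $r\le R-K$ the claim follows from $W\ge V\ge\frac29$. For $r=R+y$ with $y\ge K$, the hypothesis gives
\[
\omega-\lambda+\frac\mu{r^2}\ge(\omega-\lambda)\frac{R^2}{2r^2}+\lambda\frac{R^2}{2r^2}
=\frac{\omega R^2}{2r^2}\ge\frac{\omega K^2}{8y^2},
\]
because $r/R\le2y/K$. Also $V\ge-3e^{-2y/5}\ge-12/y^2$ by Lemma~\ref{lem:shape}. This proves \eqref{eq:W}.

The function $B(r)=rR^2|r^2-R^2|^{-3}$ satisfies
\[
B''=\frac{30r^2+18R^2}{(r^2-R^2)^2}B\le\frac{30}{(r-R)^2}B,\qquad B(R\pm K)\gtrsim1 .
\]
Choose a constant $A\lesssim1$ with $|v|\le AB$ at $R\pm K$. On each of the intervals $(0,R-K)$ and $(R+K,\infty)$, the functions $h=\pm v-AB$ satisfy $h''\ge Wh$ and are nonpositive at both ends. Since $W>0$, they have no positive maximum. Hence $|v|\le AB\le A(r/R)|r-R|^{-3}$ on these intervals. Together with $\|v\|_\infty\lesssim1$, this is the pointwise bound. Finally,
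\[
\Bigl|\int_0^\infty\Bigl(\frac1{r^2}-\frac1{R^2}\Bigr)v^2\,dr\Bigr|
\lesssim\frac1{R^4}\int_0^\infty\frac{|r^2-R^2|}{(1+|r-R|)^6}\,dr\lesssim\frac1{R^3}.\qedhere
\]
\end{proof}

By \eqref{eq:translation}, the lemma applies to $v=rp/\|rp\|$ with $\mu=2$ and $\lambda=0$. Its second conclusion is
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\|p\|^2}{\|rp\|^2}=\frac1{R^2}+\cO(R^{-3}).
\end{equation}
Since $\|p\|^2\le\|p\|_\infty Q(0)\lesssim1$, it follows that $\|rp\|\lesssim R$. The first conclusion then gives
\begin{equation}\label{eq:pdecay}
p(r)\lesssim(1+|r-R|)^{-3}.
\end{equation}

\subsection{Asymptotics of the radius}\label{sec:R}

\begin{prop}\label{prop:R}
We have $R^{-1}=\frac4{\sqrt3}\epsilon+\cO(\epsilon^2)$.
\end{prop}

\begin{proof}
We first show that $z=p-w(Q)$ is uniformly $\cO(\epsilon)$. By \eqref{eq:p} and Lemma~\ref{lem:shape},
\[
z'=w'(Q)z+\epsilon Q-\frac{2p}r=w'(Q)z+\cO(\epsilon).
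\]
As $z$ vanishes at infinity, $|z|$ attains its maximum at some $r_*\ge0$. If $r_*>0$, then $z'(r_*)=0$. If $r_*=0$, then $z'(0)=\lim_{r\to0}p/r=\cO(\epsilon)$. In both cases $|w'(Q)z|\lesssim\epsilon$ at $r_*$. Now $w'(q)=\sqrt3(\frac14-q^2)$, so $|z(r_*)|\lesssim\epsilon$ unless $\frac14\le Q(r_*)\le\frac34$. In that range $w(Q)\gtrsim1$, and \eqref{eq:slope} gives $|z|\le\epsilon/(p+w(Q))\lesssim\epsilon$ again.

In particular $w(Q(0))=-z(0)=\cO(\epsilon)$. Hence $Q(0)^2=\frac34+\cO(\epsilon)$, and $E(0)=\frac38\epsilon+\cO(\epsilon^2)$ by \eqref{eq:E}. Moreover,
\[
\int_0^\infty p^2\,dr=\int_0^\infty\bigl(w(Q)+z\bigr)p\,dr=\int_0^{Q(0)}w(q)\,dq+\cO(\epsilon)=\frac{3\sqrt3}{64}+\cO(\epsilon).
\]
On the other hand, \eqref{eq:E}, Lemma~\ref{lem:shape} and \eqref{eq:pdecay} give
\[
\Bigl|E(0)-\frac2R\int_0^\infty p^2\,dr\Bigr|
\le\frac2R\Bigl(\sup\frac pr\Bigr)\int_0^\infty|r-R|\,p\,dr\lesssim\frac1{R^2}\lesssim\epsilon^2 .
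\]
Thus $\frac38\epsilon=\frac{3\sqrt3}{32R}+\cO(\epsilon^2)$, as required.
\end{proof}

\section{Discrete spectrum of \texorpdfstring{$L_+$}{L+}}\label{sec:scalar}

\subsection{Reduction to the half-line}

Put $\mu_\ell=\ell(\ell+1)$. On functions $r^{-1}v(r)Y_{\ell m}$, where $Y_{\ell m}$ is a spherical harmonic, $L_\pm$ act as
\[
H_+^{(\ell)}=-\partial_r^2+\omega+V+\frac{\mu_\ell}{r^2},\qquad
H_-^{(\ell)}=-\partial_r^2+\omega-Q^2+Q^4+\frac{\mu_\ell}{r^2}.
\]
Thus $L_\pm$ is unitarily equivalent to the direct sum over $\ell\ge0$ of $2\ell+1$ copies of $H_\pm^{(\ell)}$. By Hardy's inequality, all these operators have form domain $H_0^1(0,\infty)$. They increase with $\ell$, and their essential spectrum is $[\omega,\infty)$.

Both $V$ and $Q^4-Q^2$ are at least $-3Q^2$, and $rQ\lesssim R$ by Lemma~\ref{lem:shape}. So there is a constant $C_0$ such that
\begin{equation}\label{eq:large}
H_\pm^{(\ell)}\ge\omega\qquad\text{for }\ell\ge C_0R .
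\end{equation}

\subsection{One eigenvalue in each sector}

\begin{prop}\label{prop:one}
Each $H_+^{(\ell)}$ has at most one eigenvalue below $\omega$, counted with multiplicity.
\end{prop}

\begin{proof}
Let $s=Q^2$, $s_0=\frac43\omega$ and $T=L_+-\omega=-\Delta+5s^2-3s$. From \eqref{eq:Q} and $p^2=2E+\omega s-\frac12s^2+\frac13s^3$ we get
\begin{align*}
\Delta s&=2p^2+2Q\Delta Q=4E+3s_0s-3s^2+\tfrac83s^3,\\
\Delta(s^2)&=12Q^2p^2+4Q^3\Delta Q=24sE+12s_0s^2-10s^3+8s^4 .
\end{align*}
Consequently
\begin{align}
T(s_0-s)&=4E+s^2\bigl(5s_0-\tfrac73s\bigr),\label{eq:outer}\\
T\bigl((s-s_0)(1-s)\bigr)&=4E\,(6s-1-s_0)+s\,\Pi(s_0,s),\label{eq:inner}
\end{align}
where
\[
\Pi(s_0,s)=3s^3-\tfrac73(2-s_0)s^2+7s_0s-3s_0^2 .
\]
Since $E>0$, the right side of \eqref{eq:outer} is positive where $s\le s_0$. For \eqref{eq:inner}, note that $s_0\to\frac14$ as $\epsilon\to0$, and that
\[
48\,\Pi(\tfrac14,s)=2+(4s-1)\Bigl(36\bigl(s-\tfrac59\bigr)^2-\tfrac19\Bigr)\ge\tfrac53
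\qquad\text{for }\tfrac14\le s\le1 .
\]
By continuity, $\Pi(s_0,s)>0$ on $[s_0,1]$ for small $\epsilon$. Also $6s-1-s_0\ge5s_0-1>0$ there. So the right side of \eqref{eq:inner} is positive where $s\ge s_0$.

Define $r_0$ by $s(r_0)=s_0$. Let $g=r(s-s_0)(1-s)$ on $(0,r_0)$ and $g=r(s_0-s)$ on $(r_0,\infty)$. On both intervals we have shown that $g>0$ and $-g''+Vg>0$. For real $v\in C_c^\infty((0,\infty)\setminus\{r_0\})$, integration by parts gives
\[
\int\bigl(v'^2+Vv^2\bigr)=\int g^2\bigl((v/g)'\bigr)^2+\int\frac{-g''+Vg}g\,v^2\ge0 .
\]
By density, the left side is nonnegative for every $v\in H_0^1(0,\infty)$ with $v(r_0)=0$. Thus $H_+^{(\ell)}\ge\omega$ on a subspace of codimension one in the form domain, and the min--max principle completes the proof.
\end{proof}

\subsection{Number and location of the eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $\lambda_\ell=\inf\spec H_+^{(\ell)}\le\omega$. This sequence is nondecreasing, and it equals $\omega$ for large $\ell$ by \eqref{eq:large}. By \eqref{eq:translation} and Proposition~\ref{prop:one}, $\lambda_1=0$. Let $\ell_\epsilon\ge1$ be the last index with $\lambda_\ell<\omega$. For $\ell\le\ell_\epsilon$, the number $\lambda_\ell$ is a simple eigenvalue of $H_+^{(\ell)}$, and the only one below $\omega$. Let $v_\ell$ be its real normalized eigenfunction.

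The trial function $rp$ gives
\begin{equation}\label{eq:trial}
\lambda_\ell\le(\mu_\ell-2)\kappa\qquad\text{for all }\ell\ge0 .
\end{equation}
By \eqref{eq:kappa}, this implies $\lambda_\ell R^2\le2\mu_\ell$. So Lemma~\ref{lem:barrier} applies to every $v_\ell$. With Proposition~\ref{prop:R} we obtain
\[
\kappa=\frac{16}3\epsilon^2+\cO(\epsilon^3),\qquad
\int\frac{v_\ell^2}{r^2}=\frac{16}3\epsilon^2+\cO(\epsilon^3)\qquad(0\le\ell\le\ell_\epsilon).
\]
Since $H_+^{(\ell)}-H_+^{(\ell-1)}=2\ell/r^2$, testing each of these two operators with the eigenfunction of the other yields
\[
2\ell\int\frac{v_\ell^2}{r^2}\le\lambda_\ell-\lambda_{\ell-1}\le2\ell\int\frac{v_{\ell-1}^2}{r^2}
\qquad(1\le\ell\le\ell_\epsilon).
\]
This proves the gap formula. In particular $\lambda_0,\dots,\lambda_{\ell_\epsilon}$ are distinct, so $\lambda_\ell$ has multiplicity exactly $2\ell+1$ for $L_+$. Summing the gaps, starting from $\lambda_1=0$ in either direction, we get
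\begin{equation}\label{eq:lambda}
\lambda_\ell=(\mu_\ell-2)\Bigl(\frac{16}3\epsilon^2+\cO(\epsilon^3)\Bigr)\qquad(0\le\ell\le\ell_\epsilon),
\end{equation}
which gives the stated formula for $\lambda_\ell$.

Finally, $\lambda_{\ell_\epsilon}<\omega=\lambda_{\ell_\epsilon+1}$. We apply \eqref{eq:lambda} to the left side and \eqref{eq:trial} to the right side. Since $\omega=\frac3{16}-\epsilon$, this gives
\[
(\ell_\epsilon-1)(\ell_\epsilon+2)\le\frac{9+\cO(\epsilon)}{256\,\epsilon^2},\qquad
\ell_\epsilon(\ell_\epsilon+3)\ge\frac{9+\cO(\epsilon)}{256\,\epsilon^2}.
\]
Taking square roots, we conclude that $\ell_\epsilon=\frac3{16}\epsilon^{-1}+\cO(1)$.
\end{proof}

\section{Internal modes of the matrix operator}\label{sec:matrix}

For $0\le\nu<\omega$, consider the self-adjoint operator
\[
M_\ell(\nu)=\begin{pmatrix}H_+^{(\ell)}&-\nu\\-\nu&H_-^{(\ell)}\end{pmatrix}.
\]
A pair $(f,g)$ lies in its kernel exactly when $r^{-1}(f,\pm ig)Y_{\ell m}$ solves the eigenvalue equation of $\mathcal L$ with eigenvalue $\pm i\nu$. So $\mathcal L^{(\ell)}$ has an internal mode if and only if $\ker M_\ell(\nu)\ne\{0\}$ for some $\nu\in(0,\omega)$.

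Let $m_1(\ell,\nu)\le m_2(\ell,\nu)\le\cdots$ be the min--max levels of $M_\ell(\nu)$. They are $1$-Lipschitz in $\nu$ and nondecreasing in $\ell$. By Weyl's theorem the essential spectrum of $M_\ell(\nu)$ is $[\omega-\nu,\infty)$, so a level that equals zero is an eigenvalue. The intermediate value theorem therefore gives the following criterion:
\begin{equation}\label{eq:cross}
\begin{gathered}
\text{if $m_k(\ell,0)>0\ge m_k(\ell,\nu)$ for some $k\ge1$ and $\nu\in(0,\omega)$,}\\
\text{then $\mathcal L^{(\ell)}$ has an internal mode.}
\end{gathered}
\end{equation}

Since $L_-Q=0$ and $Q>0$, zero is the simple lowest eigenvalue of $L_-$. Hence $H_-^{(0)}$ has one eigenvalue in $(-\infty,0]$, and $H_-^{(\ell)}$ has none for $\ell\ge1$. Combining this with Proposition~\ref{prop:one} and $\lambda_2>0$, we get
\begin{equation}\label{eq:start}
m_3(\ell,0)>0\quad\text{for all }\ell\ge0,\qquad m_1(\ell,0)>0\quad\text{for }\ell\ge2 .
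\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
\emph{Step 1. Small $\ell$.}
On the plateau $[0,R_1]$ we have $\frac23\le Q^2\le Q(0)^2<1$. Therefore $\omega+V\le3$ there, and
\[
\omega-Q^2+Q^4\le\omega-Q(0)^2+Q(0)^4=\frac{3Q''(0)}{Q(0)}\le0 .
\]
Put $a=R/4$, so that $[a,2a]\subset[0,R_1]$. Let $X\subset H_0^1(0,\infty)$ be spanned by the functions $\sin(j\pi r/a)\mathbf 1_{[a,2a]}$, $j=1,2,3$. For $\varphi\in X$ with $\|\varphi\|=1$ we have, in the sense of forms,
\[
\langle H_+^{(\ell)}\varphi,\varphi\rangle\le3+\eta,\qquad
\langle H_-^{(\ell)}\varphi,\varphi\rangle\le\eta,\qquad
\eta=\frac{9\pi^2+\mu_\ell}{a^2}.
\]
If $\ell\le c_0R$, with $c_0$ a small absolute constant, then $\eta\le\frac1{400}$. The form of $M_\ell(\frac18)$ at $(\varphi/24,\varphi)$ is then at most
\[
\frac{3+\eta}{576}+\eta-\frac1{96}\le2\eta-\frac1{192}<0 .
\]
Thus $m_3(\ell,\frac18)<0$. By \eqref{eq:cross} and \eqref{eq:start}, every sector with $0\le\ell\le c_0R$ has an internal mode.

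\medskip
\emph{Step 2. Large $\ell$.}
For $\ell\ge C_0R$ and $0<\nu<\omega$, \eqref{eq:large} gives $M_\ell(\nu)\ge\omega-\nu>0$. These sectors have no internal mode.

\medskip
\emph{Step 3. Intermediate $\ell$.}
Let $\widetilde\ell_0$ be the largest $\ell$ for which an internal mode exists, and let $\nu$ be the frequency of such a mode. By Steps 1 and 2 and Proposition~\ref{prop:R}, $\widetilde\ell_0$ is well defined and comparable to $\epsilon^{-1}$. For $2\le\ell\le\widetilde\ell_0$ we have
\[
m_1(\ell,\nu)\le m_1(\widetilde\ell_0,\nu)\le0<m_1(\ell,0).
\]
So \eqref{eq:cross} provides an internal mode in each of these sectors. The sectors $\ell=0,1$ were covered in Step 1.
\end{proof}

\begin{rem}
Step 1 works equally well with $N=\lfloor c_1R\rfloor$ sine functions when $\ell\le c_1R$ and $c_1$ is small. Each of the levels $m_3,\dots,m_N$ then vanishes somewhere in $(0,\frac18)$, and levels that vanish at the same $\nu$ give independent eigenvectors. Summing over $\ell$ with the weights $2\ell+1$ shows that $\mathcal L$ has at least $c\epsilon^{-3}$ internal modes, counted with multiplicity.
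\end{rem}

\end{document}
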